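# Exact Berry–Esseen bounds for smooth functions given the third moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattner and Shevtsova bounded the Zolotarev distance $\zeta_3$ between a sum of independent random variables and the Rademacher sum with the same variances. Under the same hypotheses we prove a bound that is strictly smaller unless every summand is two-valued. It is sharp for every number of summands and all values of the variances, third absolute moments and absolute skewnesses. It follows from an exact formula for the worst-case distance to an arbitrary approximating law, which also identifies an optimal approximating law. For the normal approximation of i.i.d. sums we show that, above an explicit sample size, the binomial law is exactly extremal, and we replace the known $O(1/n)$ remainder by an exponentially small one.

## 1. Setting and known results

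Call a random variable *standardized* if it has mean $0$, variance $1$ and a finite third absolute moment. Let $\mathcal F$ be the set of $f\in C^2(\mathbb R)$ whose second derivative has Lipschitz constant $\|f''\|_{\rm L}\le1$. For standardized $X,W$, Zolotarev's distance $\zeta_3$ is
$$\zeta(X,W)=\sup_{f\in\mathcal F}|Ef(X)-Ef(W)|.$$

Throughout, $X_1,\dots,X_n$ are independent and standardized, with $\gamma_i=EX_i^3$ and $\rho_i=E|X_i|^3$. The weights $\sigma_i>0$ satisfy $\sum\sigma_i^2=1$. Put
$$S=\sum\sigma_iX_i,\qquad R=\sum\sigma_i\epsilon_i,$$
where the $\epsilon_i$ are independent symmetric signs. Let $Z$ be standard normal, with density $\varphi$. The *i.i.d. case* means that the $X_i$ have a common law and $\sigma_i=n^{-1/2}$.

Tyurin [T] proved $6\zeta(S,Z)\le\sum\sigma_i^3\rho_i$, with optimal constant. The main theorem of Mattner and Shevtsova [MS, Theorems 1.2 and 1.8] is
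$$6\zeta(S,R)\le\sum\sigma_i^3B(\rho_i),\qquad B(\rho)=\Big(\tfrac12\rho^2+\tfrac12\rho\sqrt{\rho^2+8}-2\Big)^{1/2}.\tag{1}$$
Here $B(\rho)$ is the largest possible skewness given $\rho$, by a theorem of Shevtsova [Sh]. In the i.i.d. case they deduced [MS, Theorems 1.10 and 1.11]
$$\zeta(S,Z)\le\frac{B(\rho)}{6\sqrt n}+\varepsilon_n,\qquad \varepsilon_n:=\zeta(R,Z)<\frac{0.1352}{n},\tag{2}$$
and conjectured that $\varepsilon_n\sim 1/(6\sqrt{2\pi}\,n)$.

To my knowledge these remain the best bounds of their kind. The later advances of Mattner [M] and of He and Cheng [HC] concern the Kolmogorov distance.

The bound (1) is attained for all $(\sigma_i,\rho_i)$, so any improvement of it must use more information. We use the skewnesses $\gamma_i$, which exist under the same hypotheses.

## 2. New results

For $\theta\in\mathbb R$ put
$$h=\sqrt{\theta^2+4},\qquad u=\frac{h+\theta}2,\qquad v=\frac{h-\theta}2=\frac1u,\qquad p=\frac vh,\qquad q=\frac uh .$$
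Let $Y_\theta$ equal $u$ with probability $p$ and $-v$ with probability $q$. This is the standardized two-point variable with $EY_\theta^3=\theta$, and $-Y_\theta$ has the law of $Y_{-\theta}$. Define
$$m(\theta)=E(Y_\theta)_+^3=\frac{u^3}{1+u^2},\qquad r(\theta)=E|Y_\theta|^3=\frac{\theta^2+2}{\sqrt{\theta^2+4}}.$$
The function $m$ is an increasing bijection from $\mathbb R$ onto $(0,\infty)$. The function $r$ is even, and $B$ is the inverse of its restriction to $[0,\infty)$.

Let $(\gamma,\rho)=(EX^3,E|X|^3)$ for a standardized $X$. Define $a,b,\beta,M$ by
$$m(b)=\frac{\rho+\gamma}2,\qquad m(-a)=\frac{\rho-\gamma}2,\qquad \beta=\max(b,-a)=m^{-1}\Big(\frac{\rho+|\gamma|}2\Big),$$
$$M(\gamma,\rho)=2\beta-|\gamma|.$$
We write $a_i,b_i,\beta_i$ for the values belonging to $(\gamma_i,\rho_i)$. For $\boldsymbol\theta\in\mathbb R^n$ let $T_{\boldsymbol\theta}=\sum\sigma_iY_{\theta_i}$, with independent summands.

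In Theorems 1–3, "sup" is taken over all independent standardized $X_1,\dots,X_n$ with the given moments $(\gamma_i,\rho_i)$. The number $n$ and the weights are fixed.

**Theorem 1 (sharp improvement of (1)).** We have
$$6\zeta(S,R)\le\sum_{i=1}^n\sigma_i^3M(\gamma_i,\rho_i).\tag{3}$$

(a) $M(\gamma_i,\rho_i)\le B(\rho_i)$, with equality if and only if $X_i$ is two-valued. Also $M(\gamma,\rho)\le|\gamma|+2(\rho-1)$.

(b) If the $\gamma_i$ are all $\ge0$ or all $\le0$, then $\sup6\zeta(S,R)$ equals the right side of (3). Thus (3) is the best possible bound in terms of $(\sigma_i,|\gamma_i|,\rho_i)_{i\le n}$, for every $n$ and all values of these parameters.

The gain over (1) can be an arbitrarily large factor. As $\rho\downarrow1$ we have $B(\rho)\sim\sqrt{8(\rho-1)/3}$, whereas $M(0,\rho)\le2(\rho-1)$. For uniformly distributed summands, $B\approx0.93$ is replaced by $M\approx0.54$.

As in [MS], the Hahn–Banach theorem extends (3) to Banach-valued $f$:
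$$\|Ef(S)-Ef(R)\|\le\tfrac16\|f''\|_{\rm L}\sum\sigma_i^3M(\gamma_i,\rho_i).$$

The next theorem covers arbitrary signs and an arbitrary approximating law.

**Theorem 2 (exact worst case).** For every standardized $W$,
$$\sup6\zeta(S,W)=\max_{\boldsymbol\theta\in\prod[a_i,b_i]}\Big\{6\zeta(T_{\boldsymbol\theta},W)+\sum\sigma_i^3\big(\rho_i-r(\theta_i)\big)\Big\}.\tag{4}$$
If the $X_i$ are required to have a common law, (4) holds with the maximum restricted to $\theta_1=\dots=\theta_n$.

**Theorem 3 (an optimal approximating law).** Put
$$c_i=a_i+b_i-\gamma_i,\qquad \Delta=\sum\sigma_i^3(b_i-a_i),\qquad\Gamma=\sum\sigma_i^3c_i .$$

(a) For every standardized $W$,
$$\Delta+|\Gamma-EW^3|\le\sup6\zeta(S,W)\le\Delta+6\zeta(T_{\boldsymbol c},W).$$
In particular $\min_W\sup6\zeta(S,W)=\Delta$, and the minimum is attained at $W=T_{\boldsymbol c}$.

(b) For $W=R$ and for $W=Z$,
$$0\le\sup6\zeta(S,W)-(\Delta+|\Gamma|)\le6\sum\sigma_i^4(1+c_i^2).$$

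In the i.i.d. case write $T_{n,\theta}=T_{(\theta,\dots,\theta)}$. This is a standardized binomial variable.

**Theorem 4 (normal approximation).** Consider the i.i.d. case with $n\ge4$.

(a) If $nB(\rho)^2\ge16$, then
$$\zeta(S,Z)\le\zeta(T_{n,B(\rho)},Z)\le\frac{B(\rho)}{6\sqrt n}+0.15\,e^{-nB(\rho)^2/2}.$$
So two-point summands maximize $\zeta(S,Z)$ among all summands with the given $\rho$.

(b) If $n\beta^2\ge16$, then the supremum of $\zeta(S,Z)$ over common laws with the given $(\gamma,\rho)$ satisfies
$$\frac{M(\gamma,\rho)}{6\sqrt n}\le\sup\zeta(S,Z)=\zeta(T_{n,\beta},Z)+\frac{\beta-|\gamma|}{6\sqrt n}\le\frac{M(\gamma,\rho)}{6\sqrt n}+0.15\,e^{-n\beta^2/2}.$$

For each $\rho>1$ both conditions hold for all large $n$. Part (a) uses no more information than (2). For $\rho=1$ our method confirms the conjecture stated after (2), even for general weights.

**Proposition 5.** As $\max_i\sigma_i\to0$, we have $\zeta(R,Z)\sim\frac1{6\sqrt{2\pi}}\sum\sigma_i^4$.

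The main new tool is Lemma 6. It attaches to every standardized law a two-point law at an exactly computable distance. We do not use (1) or (2).

## 3. Two-point laws

We need two standard facts; see [MS, Section 4, in particular Theorem 4.2(a) and its proof]. First, let $X,W$ be standardized and put
$$H(t)=\tfrac12\big[E(X-t)_+^2-E(W-t)_+^2\big].$$
Then, for $f\in\mathcal F$,
$$Ef(X)-Ef(W)=\int f'''(t)H(t)\,dt,\qquad \zeta(X,W)=\int|H(t)|\,dt.\tag{5}$$
Second, $\zeta$ is a metric on standardized laws, and for sums of independent standardized variables
$$\zeta\Big(\sum\sigma_iX_i,\sum\sigma_iW_i\Big)\le\sum\sigma_i^3\zeta(X_i,W_i).\tag{6}$$
The test function $x^3/6$ also gives
$$6\zeta(T_{\boldsymbol\theta},W)\ge\Big|\sum\sigma_i^3\theta_i-EW^3\Big|.\tag{7}$$

**Lemma 6.** Let $X$ be standardized, with moments $(\gamma,\rho)$. Let $\tau$ be the unique number with $E(Y_\tau)_+^2=EX_+^2$. Then
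$$a\le\tau\le b\qquad\text{and}\qquad 6\zeta(X,Y_\tau)=\rho-r(\tau).$$

*Proof.* The quantity $E(Y_\theta)_+^2=q$ increases strictly from $0$ to $1$ with $\theta$, and $0<EX_+^2<1$. So $\tau$ exists and is unique. Let $Y=Y_\tau$, and let $u,p,q$ belong to $\tau$. Then $EX_+^2=q$ and $EX_-^2=p$.

Put $\mu=EX_+=EX_-$. By Cauchy–Schwarz, $\mu^2/q\le P(X>0)$ and $\mu^2/p\le P(X<0)$. Adding these gives $\mu^2\le pq$, that is,
$$EX_+\le\sqrt{pq}=EY_+ .$$

For $0\le t<u$ consider
$$\ell(x)=(x-t)^2-\frac{t^2}{u^2}(x-u)^2=\Big(1-\frac{t^2}{u^2}\Big)x^2-2t\Big(1-\frac tu\Big)x .$$
This function is convex with $\ell(0)=0$ and $\ell(t)\le0$, so $\ell\le0$ on $[0,t]$. Hence $\ell(x)\le(x-t)_+^2$ for all $x\ge0$, with equality at $0$ and $u$. The coefficient of $x$ in $\ell$ is nonpositive, so
$$E(X-t)_+^2\ge E\ell(X_+)\ge E\ell(Y_+)=E(Y-t)_+^2 .$$
For $t\ge u$ the inequality between the outer terms is trivial. Thus the function $H$ of the pair $(X,Y)$ is nonnegative on $[0,\infty)$.

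The same argument applies to $(-X,-Y)$. Since the first two moments agree, we also have $2H(t)=E(t-Y)_+^2-E(t-X)_+^2$. It follows that $H\le0$ on $(-\infty,0]$. Integrating,
$$6\int_0^\infty|H|=EX_+^3-EY_+^3=m(b)-m(\tau),$$
$$6\int_{-\infty}^0|H|=EX_-^3-EY_-^3=m(-a)-m(-\tau).$$
Both quantities are nonnegative, so $a\le\tau\le b$. Their sum is $\rho-r(\tau)$. ∎

We record some identities. Since $m(\theta)-m(-\theta)=\theta$ and $m(\theta)+m(-\theta)=r(\theta)$,
$$r(\theta)\pm\theta=2m(\pm\theta).\tag{8}$$
In particular
$$d(\theta):=r(\theta)-\theta=2m(-\theta)=\frac{2v^2}h=\frac{2v^3}{1+v^2}$$
is strictly decreasing. From (8), the definitions of $a$ and $b$, and $a\le b$, we get
$$\rho-r(b)=b-\gamma=m(-a)-m(-b)\ge0,\qquad \rho-r(a)=\gamma-a=m(b)-m(a)\ge0.\tag{9}$$
Each of these quantities vanishes if and only if $a=b$. In that case Lemma 6 gives $\zeta(X,Y_\tau)=0$, so $X$ is two-valued. Conversely, a two-valued $X$ has $a=b=\gamma$.

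Since $\beta=b$ for $\gamma\ge0$ and $\beta=-a$ for $\gamma\le0$, we conclude that
$$\rho-r(\beta)=\beta-|\gamma|,\qquad M(\gamma,\rho)=\rho-d(\beta),\qquad 0\le\beta\le B(\rho).\tag{10}$$
Moreover, $\beta=B(\rho)$ exactly when $X$ is two-valued.

**Lemma 7.** Let $V_\theta$ have density $6(u-t)(t+v)/h^3$ on $[-v,u]$. For $f\in\mathcal F$,
$$\frac{d}{d\theta}Ef(Y_\theta)=\frac16Ef'''(V_\theta).$$
Consequently $6\zeta(Y_\theta,Y_{\theta'})=|\theta-\theta'|$.

The last identity also follows from [MS, Theorem 4.2(b)].

*Proof.* The function $E(Y_\theta-t)_+^2$ equals $1+t^2$ for $t\le-v$, equals $(u-t)^2/(1+u^2)$ for $-v\le t\le u$, and vanishes for $t\ge u$. Since $du/d\theta=u/h$ and $1+u^2=uh$, its $\theta$-derivative is $2(u-t)(t+v)/h^3$ on $[-v,u]$ and $0$ elsewhere. Now (5) gives the formula. The derivative is at most $1/6$ in modulus, and it equals $1/6$ for $f(x)=x^3/6$. ∎

The lower bounds come from sending a small mass to infinity, a device familiar from sharp Rosenthal-type inequalities.

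**Lemma 8.** Let $(\gamma,\rho)$ be the moments of a standardized variable, and let $\theta\in[a,b]$. There are standardized $X^{(k)}$, all with exactly these moments, that converge in law to $Y_\theta$.

*Proof.* If $a=b$, take $X^{(k)}=Y_\theta$. Otherwise, by a diagonal argument, we may assume $a<\theta<b$.

For $s,t\ge0$ and large $k$, let $P_k^{s,t}$ be the standardization of
$$\big(1-(s+t)k^{-3}\big)\,\mathrm{Law}(Y_\theta)+k^{-3}(s\delta_k+t\delta_{-k}).$$
Before standardization the mean tends to $0$ and the variance to $1$. Hence $P_k^{s,t}$ converges weakly to the law of $Y_\theta$, and
$$\Big(\int x_+^3\,dP_k^{s,t},\int x_-^3\,dP_k^{s,t}\Big)\longrightarrow\big(m(\theta)+s,\ m(-\theta)+t\big).$$

We have $m(b)>m(\theta)$ and $m(-a)>m(-\theta)$. So we can choose three pairs $(s,t)$ whose limit points span a triangle with $(m(b),m(-a))$ in its interior. For large $k$ this point is then a convex combination of the three actual moment pairs. The corresponding mixture of the three laws is standardized and has moments $(\gamma,\rho)$. These mixtures converge weakly to the law of $Y_\theta$. ∎

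## 4. Proofs of Theorems 1, 2 and 3(a)

**Proof of Theorem 2.** The expression in braces in (4) is continuous in $\boldsymbol\theta$, by (6) and Lemma 7. So the maximum exists.

Let $\tau_i\in[a_i,b_i]$ be attached to $X_i$ by Lemma 6. The triangle inequality and (6) give
$$6\zeta(S,W)\le6\zeta(T_{\boldsymbol\tau},W)+\sum\sigma_i^3\big(\rho_i-r(\tau_i)\big).\tag{11}$$
This proves "$\le$" in (4).

For the converse, fix $\boldsymbol\theta\in\prod[a_i,b_i]$ and $\eta>0$. By (5) there is $f\in\mathcal F$ such that
$$Ef(T_{\boldsymbol\theta})-Ef(W)\ge\zeta(T_{\boldsymbol\theta},W)-\eta$$
and $f'''(x)=\operatorname{sgn}x$ outside a bounded interval. Indeed, $H$ is integrable, so it suffices to take $f'''=\operatorname{sgn}H$ on a large interval. Then $f(x)=|x|^3/6+O(1+x^2)$. The continuous function
$$g(x_1,\dots,x_n)=f\Big(\sum\sigma_ix_i\Big)-\frac16\sum\sigma_i^3|x_i|^3$$
therefore satisfies
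$$|g(x)|\le C\Big(1+\sum_ix_i^2+\sum_{i\ne j}x_i^2|x_j|\Big).$$
Here we used $\big||\sum y_i|^3-\sum|y_i|^3\big|\le C_n\sum_{i\neq j}y_i^2|y_j|$, which follows from the mean value theorem at the term of largest modulus.

Take independent $X_i^{(k)}$ converging in law to $Y_{\theta_i}$ as in Lemma 8, and let $S_k=\sum\sigma_iX_i^{(k)}$. By independence, $g(X_1^{(k)},\dots,X_n^{(k)})$ is bounded in $L^{3/2}$, hence uniformly integrable. Its expectation thus converges to $Eg(Y_{\theta_1},\dots,Y_{\theta_n})$. This means
$$Ef(S_k)\longrightarrow Ef(T_{\boldsymbol\theta})+\frac16\sum\sigma_i^3\big(\rho_i-r(\theta_i)\big).$$
Subtracting $Ef(W)$ and letting $\eta\to0$ proves "$\ge$".

If the $X_i$ have a common law, the $\tau_i$ coincide. If the moment pairs and the $\theta_i$ coincide, the $X_i^{(k)}$ can be given a common law. This proves the last assertion. ∎

**Proof of Theorem 1.** Since $R$ has the law of $T_{\boldsymbol0}$, inequality (11), (6) and Lemma 7 give
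$$6\zeta(S,R)\le\sum\sigma_i^3\big(|\tau_i|+\rho_i-r(\tau_i)\big)=\sum\sigma_i^3\big(\rho_i-d(|\tau_i|)\big).$$
As $|\tau_i|\le\beta_i$ and $d$ decreases, (3) follows from (10).

(a) We have $M=\rho-d(\beta)$ and $B(\rho)=\rho-d(B(\rho))$. So $M\le B(\rho)$, with equality exactly when $\beta=B(\rho)$, that is, for two-valued variables. Also, by (10),
$$M=|\gamma|+2(\rho-r(\beta))\le|\gamma|+2(\rho-1).$$

(b) By reflection, assume all $\gamma_i\ge0$, so that $\beta_i=b_i$. Take $\boldsymbol\theta=\boldsymbol b$ in (4). By (7) and (9),
$$\sup6\zeta(S,R)\ge\sum\sigma_i^3(2b_i-\gamma_i)=\sum\sigma_i^3M(\gamma_i,\rho_i).\qquad∎$$

**Proof of Theorem 3(a).** Drop the index $i$ and let $\tau\in[a,b]$. By (8), the function $\rho-r(\tau)+\tau-c$ increases in $\tau$. By (9), its value at $b$ is $2b-\gamma-c=b-a$. Similarly, $\rho-r(\tau)-\tau+c$ decreases in $\tau$, and its value at $a$ is $\gamma-2a+c=b-a$. Hence
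$$\rho-r(\tau)+|\tau-c|\le b-a .$$
By (11), (6) and Lemma 7 we get $6\zeta(S,T_{\boldsymbol c})\le\Delta$. The upper bound now follows from the triangle inequality.

For the lower bound, take $\boldsymbol\theta=\boldsymbol b$ and $\boldsymbol\theta=\boldsymbol a$ in (4) and use (7). The two endpoint values just computed give the lower bounds $\Delta+(\Gamma-EW^3)$ and $\Delta-(\Gamma-EW^3)$. ∎

## 5. Sums of two-point variables and the normal law

We use Gaussian interpolation together with the zero-bias identity of Goldstein and Reinert [GR]. Zero biasing is also the basis of [T]. For $f\in\mathcal F$ put
$$\psi(x)=\int_0^1s^2\,Ef'''\big(sx+\sqrt{1-s^2}\,Z\big)\,ds .$$
Differentiating the Gaussian density gives
$$\psi'(x)=\int_0^1\frac{s^3}{\sqrt{1-s^2}}\,E\big[Zf'''\big(sx+\sqrt{1-s^2}\,Z\big)\big]\,ds.\tag{12}$$
Hence
$$|\psi|\le\tfrac13,\qquad|\psi'|\le\kappa:=\tfrac23\sqrt{2/\pi}<0.535 .$$

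Write $T=T_{\boldsymbol\theta}$ and $T^{(i)}=T-\sigma_iY_{\theta_i}$. Let $U_i$ be uniform on $[-v(\theta_i),u(\theta_i)]$. All auxiliary variables are taken independent of everything else.

**Lemma 9.** For $f\in\mathcal F$,
$$Ef(T)-Ef(Z)=\sum\sigma_i^3\,E\big[(\theta_i-U_i)\,\psi(T^{(i)}+\sigma_iU_i)\big].\tag{13}$$

*Proof.* Let $U$ be uniform on $[-v,u]$ and let $k$ be absolutely continuous. Then
$$E[Y_\theta k(Y_\theta)]=Ek'(U),\qquad Ek(U)-Ek(Y_\theta)=E[(\theta-U)k'(U)].$$
In the first identity both sides equal $(k(u)-k(-v))/h$. The second holds because $P(U>y)-P(Y_\theta>y)=(\theta-y)/h$ on $(-v,u)$.

Let $F(s)=Ef(sT+\sqrt{1-s^2}Z)$. The first identity and Gaussian integration by parts give, for $0<s<1$,
$$F'(s)=s\sum\sigma_i^2\,E\Big[f''\big(s(T^{(i)}+\sigma_iU_i)+\sqrt{1-s^2}Z\big)-f''\big(sT+\sqrt{1-s^2}Z\big)\Big].$$
Apply the second identity to each term and integrate over $s$. ∎

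Note that $\theta_i-U_i$ has the same law as $U_i$. Its mean is $\theta_i/2$ and its second moment is $(1+\theta_i^2)/3$.

**Proof of Theorem 3(b).** Replace $\psi(T^{(i)}+\sigma_iU_i)$ by $\psi(T)$ in (13). The resulting sum is $\frac12E\psi(T)\sum\sigma_i^3\theta_i$. The error in the $i$-th term is at most
$$\kappa\sigma_i^4\,E\big[|\theta_i-U_i|\,|U_i-Y_{\theta_i}|\big]\le\kappa\sigma_i^4\big(EU_i^2+\tfrac12\big)=\kappa\sigma_i^4\,\frac{5+2\theta_i^2}6 .$$
Therefore
$$6\zeta(T_{\boldsymbol\theta},Z)\le\Big|\sum\sigma_i^3\theta_i\Big|+3\sum\sigma_i^4(1+\theta_i^2).$$
Use this for $\boldsymbol\theta=\boldsymbol c$ and for $\boldsymbol\theta=\boldsymbol0$, and apply Theorem 3(a) and the triangle inequality. ∎

**Proof of Proposition 5.** Take $\boldsymbol\theta=\boldsymbol0$ in (13) and integrate by parts in $U_i$. With $V_0$ as in Lemma 7,
$$Ef(R)-Ef(Z)=-\frac13\sum\sigma_i^4\,E\psi'(R^{(i)}+\sigma_iV_0).$$
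The functions $\psi'$, for $f\in\mathcal F$, are uniformly bounded. They are also uniformly equicontinuous, because (12) gives
$$|\psi'(x+\delta)-\psi'(x)|\le\int_0^1\frac{s^3}{\sqrt{1-s^2}}\,\Big\|\varphi'\Big(\cdot-\frac{s\delta}{\sqrt{1-s^2}}\Big)-\varphi'\Big\|_{L^1}ds,$$
and the right side tends to $0$ with $\delta$ by dominated convergence.

As $\max\sigma_i\to0$, the variable $R$ converges in law to $Z$. Also $|R^{(i)}+\sigma_iV_0-R|\le2\sigma_i$. Weak convergence is uniform over bounded equicontinuous families, so
$$E\psi'(R^{(i)}+\sigma_iV_0)-E\psi'(Z)\to0$$
uniformly in $i$ and $f$. Finally,
$$E\psi'(Z)=E[Z\psi(Z)]=\tfrac14E[Zf'''(Z)],$$
whose supremum over $f\in\mathcal F$ is $\frac14E|Z|$. Since $\frac1{12}E|Z|=1/(6\sqrt{2\pi})$, the claim follows. ∎

## 6. Proof of Theorem 4

We now work in the i.i.d. case. Let $H_\theta$ be the function $H$ in (5) for the pair $(T_{n,\theta},Z)$. Write $T'=T^{(1)}$ and $U=U_1$.

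The next lemma is a counterpart, for twice integrated tails, of Slud's comparison of binomial and normal tails [Sl]. Its proof does not use that result.

**Lemma 10.** Let $\theta>0$ and $L=\theta\sqrt n$. Then $H_\theta(t)>0$ for all $t\le L-3/L$.

*Proof.* **Step 1: a kernel representation.** Let
$$J(x)=\int_0^\infty y^2e^{xy-y^2/2}\,dy .$$
This function is positive and increasing, with $J(-\infty)=0$ and $J(\infty)=\infty$. Integration by parts gives $J''=xJ'+3J$, and $x\mapsto J(-x)$ solves the same equation. No nonzero linear combination of these two solutions is bounded.

Suppose $f'''\in C_c^\infty$. Integrating $\frac d{ds}\big[s^3Ef'''(sx+\sqrt{1-s^2}Z)\big]$ over $[0,1]$ shows that
$$\psi''-x\psi'-3\psi=-f'''.$$
Thus $\psi$ is the unique bounded solution of this equation. Variation of constants gives $\psi(x)=\int G_t(x)f'''(t)\,dt$, where
$$G_t(x)=\frac{J(\min(x,t))\,J(-\max(x,t))}{J'(t)J(-t)+J(t)J'(-t)}>0 .$$
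Comparing (5) with (13), and using continuity in $t$, we obtain
$$H_\theta(t)=n^{-1/2}\,E\big[(\theta-U)\,G_t(T'+U/\sqrt n)\big].\tag{14}$$

**Step 2: growth of the kernel.** Let $\lambda=J'/J>0$. By Cauchy–Schwarz, $\lambda^2\le J''/J=x\lambda+3$, so $\lambda(x)-3/\lambda(x)\le x$. Hence $\lambda(x)\le L$ whenever $x\le L-3/L$.

Fix $t\le L-3/L$. On $x<t$ the logarithmic derivative of $G_t$ is $\lambda(x)\le L$, and on $x>t$ the function $G_t$ decreases. So $e^{-Lx}G_t(x)$ is nonincreasing on $\mathbb R$. It follows that
$$k(y)=e^{-\theta y}\,EG_t(T'+y/\sqrt n)$$
is positive and nonincreasing.

**Step 3: positivity.** We have $(\theta-y)k(y)\ge(\theta-y)k(\theta)$ for all $y$. So (14) gives
$$\sqrt n\,H_\theta(t)\ge\frac{k(\theta)}h\int_{-v}^u(\theta-y)e^{\theta y}dy=\frac{k(\theta)\,e^{\theta^2}}{h\theta^2}\Big(v^2e^{1-v^2}-u^2e^{1-u^2}\Big).$$
Here we substituted $z=\theta-y$ and used $1-\theta v=v^2$ and $1+\theta u=u^2$. The last bracket is positive if and only if $u^2-u^{-2}>4\log u$. This is the inequality $\sinh x>x$ for $x=2\log u>0$. ∎

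Now let $L\ge4$ and $t_0=L-3/L$, so that $t_0\ge13/4$ and $t_0^2\ge L^2-6$. We have $\int H_\theta=\theta/(6\sqrt n)$ and $-2H_\theta(t)\le E(Z-t)_+^2$. Lemma 10 and (5) therefore yield
$$0\le\zeta(T_{n,\theta},Z)-\frac{\theta}{6\sqrt n}=2\int(H_\theta)_-\le\frac13E(Z-t_0)_+^3\le\frac{2\varphi(t_0)}{t_0^4}\le0.15\,e^{-n\theta^2/2}.\tag{15}$$

Define
$$\Psi(\theta)=6\sqrt n\,\zeta(T_{n,\theta},Z)-r(\theta).$$
This function is even, and it is Lipschitz by (6) and Lemma 7.

**Lemma 11.** If $n\ge4$ and $\theta_1\ge4/\sqrt n$, then $\Psi(\theta)\le\Psi(\theta_1)$ for all $|\theta|\le\theta_1$.

*Proof.* Put $\theta_0=\sqrt{6/n}$.

**Step 1: $\Psi$ is nondecreasing on $[\theta_0,\infty)$.** Let $\theta>\theta_0$ be a point where $\Psi$ is differentiable. Choose $f\in\mathcal F$ with $f'''=\operatorname{sgn}H_\theta$. Then
$$\zeta(T_{n,\theta'},Z)\ge Ef(T_{n,\theta'})-Ef(Z)$$
for all $\theta'$, with equality at $\theta'=\theta$. So the derivatives of the two sides agree at $\theta$. Apply Lemma 7 to each summand, and also to $|x|^3/6$ in order to compute $r'$. This gives
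$$\Psi'(\theta)=E\operatorname{sgn}H_\theta(T'+V_\theta/\sqrt n)-E\operatorname{sgn}V_\theta .$$

Since $L^2=n\theta^2\ge6$, we have $L/2\le L-3/L$. By Lemma 10,
$$\tfrac12\Psi'(\theta)\ge P(V_\theta<0)-P(T'+V_\theta/\sqrt n>L/2).$$
Write $V_\theta=h\xi-v$, where $\xi$ has density $6x(1-x)$ on $[0,1]$. Write $\sqrt n\,T'=hN-(n-1)v$, where $N\sim\mathrm{Bin}(n-1,p)$. The last inequality becomes
$$\tfrac12\Psi'(\theta)\ge3p^2-2p^3-P(N+\xi>n/2).$$

We finish with the classical majority-vote computation. Let $\pi_j=P(\mathrm{Bin}(2j-1,p)\ge j)$.

- If $n=2j$, then $P(N+\xi>n/2)=\pi_j$.
- If $n=2j+1$, this probability is $P(N>j)+\frac12P(N=j)$. Conditioning on the first $2j-1$ trials shows that it again equals $\pi_j$.

The same conditioning gives
$$\pi_{j+1}-\pi_j=\binom{2j-1}{j}(pq)^j(p-q)\le0 .$$
As $j\ge2$, we get $\pi_j\le\pi_2=3p^2-2p^3$. Thus $\Psi'(\theta)\ge0$, which proves Step 1.

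**Step 2: $\Psi(\theta)\le\Psi(\theta_1)$ for $0\le\theta\le\theta_0$.** By (13),
$$\sqrt n\,\big(Ef(T_{n,\theta})-Ef(Z)\big)=\frac1h\int_{-v}^u y\,E\psi\Big(T'+\frac{\theta-y}{\sqrt n}\Big)\,dy .$$
The range $[v,u]$ contributes at most $\frac13\cdot\frac{u^2-v^2}{2h}=\frac\theta6$ in modulus. On $[-v,v]$ we may subtract the value of the expectation at $y=0$, so this range contributes at most $\frac{\kappa}{\sqrt n}\cdot\frac{2v^3}{3h}$. Since $d(\theta)=2v^2/h$ and $2\kappa<1.07$,
$$\Psi(\theta)\le-d(\theta)\Big(1-\frac{1.07\,v}{\sqrt n}\Big).$$

For $n\ge4$, the function $\frac{2v^3}{1+v^2}(1-1.07v/\sqrt n)$ increases in $v\in(0,1]$. Indeed, $v$ times its logarithmic derivative is at least $2-0.535/0.465>0$. Since $v$ decreases in $\theta$, we get for $0\le\theta\le\theta_0$
$$\Psi(\theta)\le-d(\theta_0)(1-1.07z),\qquad z:=\frac{v(\theta_0)}{\sqrt n}=\frac2{\sqrt6+\sqrt{6+4n}}<0.29 .$$

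On the other hand,
$$u(\theta_1)\ge u(\theta_0)+\frac{4-\sqrt6}{2\sqrt n}\ge u(\theta_0)(1+0.75z).$$
Using (7) and $d=2/(u^2h)$, we obtain
$$\Psi(\theta_1)\ge-d(\theta_1)\ge-d(\theta_0)(1+0.75z)^{-2}.$$
It remains to observe that, for $0\le z\le0.29$,
$$(1+0.75z)^2(1-1.07z)\ge1+z\,(0.43-1.05z-0.61z^2)\ge1 .\qquad∎$$

**Proof of Theorem 4.** By the common-law form of Theorem 2, the supremum of $6\sqrt n\,\zeta(S,Z)$ for given $(\gamma,\rho)$ equals
$$\rho+\max_{\theta\in[a,b]}\Psi(\theta).$$

(a) By (10), $[a,b]\subseteq[-B(\rho),B(\rho)]$. By Lemma 11 the supremum is therefore at most
$$\rho+\Psi(B(\rho))=6\sqrt n\,\zeta(T_{n,B(\rho)},Z).$$
Now apply (15) with $\theta=B(\rho)$.

(b) The interval $[a,b]$ lies in $[-\beta,\beta]$ and contains $\beta$ or $-\beta$. By Lemma 11 and (10), the supremum equals
$$\rho+\Psi(\beta)=6\sqrt n\,\zeta(T_{n,\beta},Z)+\beta-|\gamma|.$$
Now apply (15) with $\theta=\beta$. ∎

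**Remark.** Theorems 1–3 hold without any restriction on $n$ or on the moments. I do not know whether the first inequality in Theorem 4(a) remains true without the conditions $n\ge4$ and $nB(\rho)^2\ge16$.

## References

[GR] L. Goldstein and G. Reinert, Stein's method and the zero bias transformation with application to simple random sampling, *Ann. Appl. Probab.* 7 (1997), 935–952.

[HC] H. He and G. Cheng, The Berry–Esseen constant conjecture is eventually true, arXiv:2609.06358.

[M] L. Mattner, A convolution inequality, yielding a sharper Berry–Esseen theorem for summands Zolotarev-close to normal, arXiv:2210.04060.

[MS] L. Mattner and I. Shevtsova, An optimal Berry–Esseen type theorem for integrals of smooth functions, arXiv:1710.08503. Theorem numbers refer to the arXiv text.

[Sh] I. Shevtsova, On the accuracy of the approximation of the complex exponent by the first terms of its Taylor expansion with applications, *J. Math. Anal. Appl.* 418 (2014), 185–210.

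[Sl] E. V. Slud, Distribution inequalities for the binomial law, *Ann. Probab.* 5 (1977), 404–412.

[T] I. Tyurin, New estimates of the convergence rate in the Lyapunov theorem, arXiv:0912.0726.
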